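\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\qq}{\mathfrak q}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathbf L}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\ep}{\varepsilon}
\newcommand{\even}{{\bar 0}}
\newcommand{\odd}{{\bar 1}}
\newcommand{\nw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\wt}{wt}

\begin{document}

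\title{Bott's theorem for queer and general linear Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a queer or a general linear supergroup and let $P$ be an arbitrary parabolic subgroup. We compute the composition factors of every cohomology group of an irreducible homogeneous bundle on $G/P$. The result is complete for general linear supergroups and for half-integer weights of $Q(n)$. For integer weights of $Q(n)$ it holds under an explicit condition on the zero entries. The proof rests on a decomposition theorem for cohomological induction from atypical modules of Levi subalgebras.
\end{abstract}

\subjclass[2020]{17B10, 17B55, 14M30}
\maketitle

\section{Introduction}

Let $\G$ be the queer Lie superalgebra $\qq(n)$ or the general linear Lie superalgebra $\gl(n^+|n^-)$, and let $G$ be the corresponding supergroup. Let $P$ be a block lower triangular subgroup with Levi subalgebra $\mathfrak l=\G_1\oplus\cdots\oplus\G_s$. In the general linear case the blocks $\G_j=\gl(n_j^+|n_j^-)$ are arbitrary, so every parabolic subgroup is conjugate to such a $P$. A tuple $\bla=(\la^1,\ldots,\la^s)$ of dominant weights of the $\G_j$ determines an irreducible $P$-module, hence a homogeneous bundle $\mathcal L(\bla)$ on $G/P$ (see Section~\ref{sec:ind} for the $\rho$-shift). Put
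\[
H^i(\bla)=H^i(G/P,\mathcal L(\bla)).
\]
These modules have the same composition factors as the derived dual Zuckerman functors of the corresponding parabolic Verma module.

Their alternating sum is given by a Weyl type formula. This Euler characteristic underlies the irreducible character formulas of \cite{PS,Br2}, and through them Cheng's theorem \cite{Ch} that a non-trivial finite-dimensional irreducible $\qq(n)$-module has no $\G_\even$-invariants. For a reductive group, Bott's theorem describes the individual terms of the sum. The super analogue goes back to Penkov \cite{Pe1,Pe2}.

\begin{problem}\label{prob}
Determine $[H^i(\bla):L(\mu)]$ for all $P$, $\bla$, $\mu$ and $i$.
\end{problem}

Typical weights are treated in \cite{Pe1,Pe2}, and special parabolic subgroups and weights in \cite{Se,PS,GS}. Generic weights and some algebras of defect one are treated in \cite{Co}, and the structure sheaves of super Grassmannians in \cite{SS}. See \cite{GN} for a recent survey. In contrast with the classical case, Problem~\ref{prob} does not reduce to Borel subgroups, because an atypical irreducible $\mathfrak l$-module is in general not cohomologically induced from a Borel subalgebra of $\mathfrak l$.

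We consider three cases: (A) $\gl(n^+|n^-)$ with integer weights, (B) $\qq(n)$ with integer weights, and (C) $\qq(n)$ with half-integer weights. In cases (A) and (C) we call every dominant weight \emph{admissible}. In case (B), a dominant weight with $z$ zero coordinates is \emph{admissible} if, whenever $a>0$ and $-a$ are both coordinates, there are at least $z$ integers $0<j<a$ such that neither $j$ nor $-j$ is a coordinate. In particular, all dominant weights without zeros are admissible, and so are all polynomial weights and their duals.

In Section~\ref{sec:words} we attach a word $X_\nu$ to each admissible weight $\nu$. To a word $w$ we attach an inversion number $\delta(w)$ and an explicit product $\wt_\mu(w)$ of monomials and binomials in $t^{\pm1/2}$, read off from the cup diagram of $\mu$. For each admissible $\la$, the $\wt_\mu(X_\nu)$ form a triangular matrix indexed by a finite set $S(\la)$. Let $(a_{\nu\mu})$ be its inverse. Our main result is the following.

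\begin{thm}\label{thm:main}
Let $\la^1,\ldots,\la^s$ be admissible and let $\mu$ be any dominant weight. Then
\[
\sum_i[H^i(\bla):L(\mu)]\,t^i=t^{-\eta}\sum_{\nu^j\in S(\la^j)}\Big(\prod_{j=1}^s t^{-\delta(X_{\nu^j})}a_{\la^j\nu^j}\Big)\,t^{\delta(w)}\wt_\mu(w),
\]
where $w=X_{\nu^1}\cdots X_{\nu^s}$. Here $\eta=\sum_{i<j}n_i^-n_j^+$ in case {\rm(A)}, and $\eta=0$ otherwise.
\end{thm}

This solves Problem~\ref{prob} in cases (A) and (C). Non-admissible weights $\la^j$ in case (B) are not covered. The key to Theorem~\ref{thm:main} is a statement about module structure. Recall that the core of a weight is what remains after its atypical pairs are removed (Section~\ref{sec:weights}).

\begin{thm}\label{thm:dec}
In case {\rm(A)} or {\rm(C)}, suppose that the cores of $\la^1,\ldots,\la^s$ have pairwise disjoint supports. Then $R\Gamma(G/P,\mathcal L(\bla))$ is isomorphic in the derived category to a direct sum of shifts of irreducible modules.
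\end{thm}

\begin{cor}\label{cor}
Under the hypothesis of Theorem~\ref{thm:dec} every $H^i(\bla)$ is completely reducible, so Theorem~\ref{thm:main} determines it up to parity. If all the cores are empty, it does not depend on the order of the blocks.
\end{cor}

Both theorems are proved in Section~\ref{sec:proofs}. We regard cohomological induction as the product in a \emph{split} Grothendieck ring, which remembers each cohomology group. We then express irreducible modules in this ring through modules of rank one and two. The words $X_\nu$ are modelled on Zelevinsky's resolutions of Grassmannian Schubert varieties \cite{Ze}, and Theorem~\ref{thm:dec} on the decomposition theorem for those maps. Remark~\ref{rem:last} shows that Theorem~\ref{thm:dec} fails in case (B).

\subsection*{Notation}
The ground field is $\C$. The \emph{rank} of $\G$ is $n$ or $n^++n^-$, and $V$ is the natural module. We write $\F$ for the category of finite-dimensional $\G$-modules that are semisimple over $\G_\even$ and have weights in the given class, with even morphisms. In case (C) we replace $G$ by its double cover. Multiplicities disregard the parity shift $\Pi$. Put
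\[
\sigma(h)=t^{h/2}-t^{-h/2},\qquad \gamma(h)=t^{h/2}+t^{-h/2},\qquad [m]=\sigma(2m)/\sigma(2),
\]
and $[m]!=[1][2]\cdots[m]$.

\section{Preliminaries}\label{sec:prelim}

We first recall cup diagrams, cohomological induction and Brundan's character formula. We then collect some facts on relative cohomology and define the terms in Theorem~\ref{thm:main}.

\subsection{Weights and cup diagrams}\label{sec:weights}
The \emph{sites} are the integers in case (A), the positive integers in case (B), and the positive half-integers in case (C). The \emph{edge} $a$ is the interval $[a,a+1]$.

A weight is recorded as a sequence of \emph{entries} $a^+$, $a^-$ or $0$. For $\qq(n)$, a coordinate $\pm a$ with $a>0$ gives $a^\pm$. For $\gl(n^+|n^-)$ with the standard Borel subalgebra, the entries are $(\la_i-i+1)^+$ for $1\le i\le n^+$, followed by $(j-n^+-\la_{n^++j})^-$ for $1\le j\le n^-$. We order entries by
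\[
a^+>b^+>0>b^->a^-\qquad(a>b).
\]
A weight is dominant if its entries decrease and only $0$ is repeated. We write $z(\la)$ and $\ell(\la)$ for the numbers of zero and non-zero entries.

The \emph{core} of a weight is the function $\beta_a=\#\{a^+\}-\#\{a^-\}$ on sites. It is equivalent to the central character. Thus $\F=\bigoplus\F^\beta$, and $\F^\beta=0$ if some $|\beta_a|>1$. A site is a \emph{core site} if $\beta_a\ne0$, and a \emph{strand} otherwise.

Let $\mu$ be dominant. Mark by $\vee$ the sites $a$ for which both $a^+$ and $a^-$ occur. Working from right to left, join each $\vee$ by a \emph{cup} to the nearest unmarked, unused strand on its right. In case (B), the first $z(\mu)$ strands that are not ends of cups are the \emph{wall sites}. So $\mu$ is admissible exactly when its wall sites lie to the left of all its cups.

\subsection{Cohomological induction}\label{sec:ind}
For a parabolic subgroup with two blocks and $M_1,M_2\in D^b(\F)$, let $M_1\circ M_2$ be the derived induction of $M_1\boxtimes M_2$ from $P$ to $G$. In case (A) we first twist $M_2$ by $\mathrm{Ber}^{n_1^+-n_1^-}$, and we shift the result by $[-n_1^-n_2^+]$. The same twists, without the shifts, are understood in $\mathcal L(\bla)$. The product $\circ$ is associative, and cores add under it.

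Let $K$ be the split Grothendieck group of the categories $D^b(\F)$, summed over all ranks. We identify $M$ with $\Pi M$, let $t$ act by $[-1]$, and extend scalars to $\Q(t^{1/2})$. Then $K$ is an algebra under $\circ$. By the Krull--Schmidt theorem, the indecomposable objects up to shift and parity form a basis.

Put $\LL_\la=2^{\lfloor\ell(\la)/2\rfloor}[L(\la)]$ for $\qq(n)$. In case (A), this and all similar powers of $2$ are omitted. With $\ell=\sum\ell(\la^j)$ we have
\begin{equation}\label{eq:prod}
\LL_{\la^1}\cdots\LL_{\la^s}=2^{\lfloor\ell/2\rfloor}\,t^\eta\,[R\Gamma(G/P,\mathcal L(\bla))].
\end{equation}
Define linear forms on $K$ by $\pi_\mu(M)=2^{-\lfloor\ell(\mu)/2\rfloor}\sum_i[H^i(M):L(\mu)]t^i$.

Let $v_a^\pm$ and $v_0$ be the irreducible modules of rank one with entries $a^\pm$ and $0$. By central characters, $v_a^+v_a^+=v_a^-v_a^-=0$. Penkov's theorem for typical weights \cite{Pe1,Pe2} gives
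\begin{equation}\label{eq:swap}
v'v=t\,vv'
\end{equation}
when the entry of $v$ is larger than that of $v'$ and they are not at the same site. It also says that a decreasing product of $v_a^\pm$ at distinct sites is the corresponding $\LL_\la$.

\begin{lem}\label{lem:far}
In case {\rm(B)} or {\rm(C)}, let $M\in D^b(\F)$. For large $N$, the $N$-eigenspace of the first diagonal matrix unit on $v_N^+\circ M$ is naturally isomorphic to $v_N^+\boxtimes M$. In particular, if $\xi\in K$ and $v_N^+\xi=0$ for all large $N$, then $\xi=0$.
\end{lem}

\begin{proof}
Evaluation at the base point gives a natural map, so we may assume that $M$ is a module. The associated graded bundle on projective space has fibres $(v_N^+\boxtimes M)\otimes\Lambda^j(\G_\odd/\mathfrak p_\odd)^*$. Their highest weights have first coordinate $N-j$, and they are dominant for large $N$. Now apply the classical Bott theorem.
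\end{proof}

\subsection{Brundan's formula and translation functors}\label{sec:Br}
For $\qq(n)$ let $E(\la)$ be the Euler characteristic of \cite{Br2}. Its character is $2^{\lceil\ell(\la)/2\rceil}P_\la$, where $P_\la$ is the Schur $P$-Laurent polynomial. In case (A) let $E(\la)$ be the Kac module. The following is \cite{Br1}, \cite{Br2} and \cite{CK} in cases (A), (B) and (C), stated with cups as in \cite{BS4}.

\begin{thm}\label{thm:Br}
Suppose that $\la$ is obtained from $\mu$ by moving some $\vee$'s to the right ends of their cups, and by replacing pairs of zeros with $\vee$'s at some of the wall sites numbered $z(\mu)-1,z(\mu)-3,\ldots$ from the left. Then $[E(\la):L(\mu)]=2^{(\ell(\la)-\ell(\mu))/2}$. Otherwise this multiplicity is $0$.
\end{thm}

For a site $a$, the translation functor $F_a$ changes cores by the moves $a^+\to(a+1)^+$ or $(a+1)^-\to a^-$. The corresponding summand of $M\otimes V$ is $F_aM$ in case (A), and $F_aM\oplus\Pi F_aM$ for $\qq(n)$. In case (B), $F_0M$ is the whole summand for the moves $0\to1^+$ or $1^-\to0$. The functors $E_a$ are defined from $V^*$ by the reverse moves. We have $E_aF_b=F_bE_a$ on $K$ for $a\ne b$.

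The tensor identity gives the \emph{Leibniz rule}. For any of these functors $T$, the object $T(M_1\circ\cdots\circ M_s)$ is filtered by the objects $M_1\circ\cdots\circ TM_j\circ\cdots\circ M_s$, after the harmless doubling just mentioned. For $T=F_a$ the terms with larger $j$ are the subobjects.

\begin{lem}\label{lem:T}
Let $M$ have the same core as $\mu$. Then $\pi_\mu(M)=\pi_{\mu'}(TM)$ in the following cases.
\begin{enumerate}
\item Exactly one of $a,a+1$ is a core site, $\mu'$ is obtained by interchanging the two sites, and $T\in\{E_a,F_a\}$ effects this change of core.
\item $\mu$ has the cup $(a,a+1)$, $T\in\{E_a,F_a\}$, and $\mu'$ is obtained from $\mu$ by the move of $T$.
\item In case {\rm(B)}, $\mu$ has no cups, $1$ is a wall site, $T\in\{E_0,F_0\}$, and $\mu'$ is obtained from $\mu$ by the move of $T$.
\end{enumerate}
\end{lem}

\begin{proof}
As $T$ is exact, it suffices to check the identity of multiplicities on the $E(\la)$. These form a basis of the ordinary Grothendieck group (a topological basis in case (A)). By the Pieri rule, $E_a$ and $F_a$ send $E(\la)$ to the sum of the $E(\la')$ with $\la'$ dominant and obtained by one move. Now (1) and (2) follow from Theorem~\ref{thm:Br}, since the other cups and the wall sites of $\mu$ and $\mu'$ correspond.

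For (3) take $T=F_0$; the other case is symmetric. The Pieri rule \cite[III (3.2)]{Ma} at parameter $-1$ gives the following. If site $1$ is empty in $\la$, then $F_0P_\la=2P_{\la'}$ when $z(\la)>0$, and $F_0P_\la=0$ otherwise. If site $1$ is a $\vee$, then $F_0P_\la=2P_{\la'}$ when $z(\la)$ is even, and $F_0P_\la=0$ otherwise. The wall sites available in Theorem~\ref{thm:Br} are the same for $\mu$ and $\mu'$, except that site $1$ is available for $\mu$ when $z(\mu)$ is even. In that case it must be used if $z(\la)=0$. Finally, a non-zero value of $\pi_\mu$ on $P_\la$ equals $2^{-\ell(\mu)}$, and $\ell(\mu')=\ell(\mu)+1$.
\end{proof}

\subsection{Relative cohomology}\label{sec:coh}
Number the strands of a core consecutively, and let $|\mu|$ be the sum of the numbers of the $\vee$'s of $\mu$. The phrase \emph{at large sites} imposes no condition in case (A). For $\qq(n)$ it means that there are no zeros and all sites involved are sufficiently large.

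\begin{lem}\label{lem:ext}
If $i\not\equiv|\mu|-|\nu|\pmod2$, then $\Ext^i(L(\mu),L(\nu)\oplus\Pi L(\nu))=0$. This holds always in cases {\rm(A)} and {\rm(C)}, and for fixed $n$ and $i$ at large sites in case {\rm(B)}. If $\mu$ has exactly one cup, then $\Ext^2(L(\mu),L(\mu))=\C$ at large sites.
\end{lem}

\begin{proof}
In cases (A) and (C) the blocks are module categories over generalized Khovanov arc algebras \cite{BS4,BD}. These algebras are Koszul \cite{BS2}, and maps between the projective covers $P(\mu)$ and $P(\nu)$ have degree congruent to $|\mu|-|\nu|$ modulo $2$. This gives the vanishing. In case (A), a block with one cup is equivalent to the principal block of $\gl(1|1)$, which gives the last claim.

For $\qq(n)$ we compare with case (A). The functors $E_a,F_a$ within a finite interval $J$ of sites define a $2$-representation of $\mathfrak{sl}_J$ \cite{KKT,BSa}. By Rouquier's theorem \cite[Section 5.1]{Ro}, a highest weight object with endomorphism algebra $\C$ in an integrable $2$-representation generates a full additive subcategory equivalent to the minimal $2$-representation of its weight.

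Consider the weights $\mu$ without zeros, with $n^\pm$ entries of sign $\pm$, and with core and cups in $J$. By Lemma~\ref{lem:T} and adjunction, the $P(\mu)$ are obtained from one typical irreducible highest weight object by the same monomials in the $E_a,F_a$ as for $\gl(n^+|n^-)$. So the two categories of projectives are equivalent. By Theorem~\ref{thm:Br}, at large sites the composition factors of $P(\mu)$ have no zeros and lie within bounded distance of $\mu$. Hence minimal projective resolutions agree up to any given degree.
\end{proof}

View $Y\in\G_\odd$ as a square matrix whose size is the rank, and write $\det(1+uY)=e(u)=\sum_je_ju^j$. The complex $C^\bullet(\G,\G_\even;\C)=S(\G_\odd^*)^{\G_\even}$ has zero differential, and it is the polynomial ring on the non-zero $e_j$, $j>0$. This ring acts on $D^b(\F)$ by tensor product, with $e_j$ in degree $j$. The action commutes with translation functors.

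A central element of $\mathfrak l_\even$ has strictly negative weights on the nilradical of $\mathfrak p$. Therefore
\begin{equation}\label{eq:PL}
C^\bullet(\mathfrak p,\mathfrak l_\even;A)=C^\bullet(\mathfrak l,\mathfrak l_\even;A)
\end{equation}
whenever the center of $\mathfrak l_\even$ kills $A$. Taking $A=\C$ and using the tensor identity, we see that $e(u)$ acts on $M_1\circ M_2$ as the product of its actions on $M_1$ and $M_2$.

Let $\Kos(e_j)$ be the cone of $e_j:\C[-j]\to\C$. If all classes of positive degree act by zero on $U$, then
\begin{equation}\label{eq:kos}
\Kos(e_j)\otimes(M\circ U)\cong(\Kos(e_j)\otimes M)\circ U,
\end{equation}
and likewise for $U\circ M$. This applies to the projective modules $U=v_a^\pm$. Define operators $\kappa_j=t^{1/2-j}\Kos(e_{2j})\otimes-$ on $K$.

In case (B), call $A\in D^b(\F)$ \emph{unipotent} if all composition factors of its cohomology are trivial. If $A$ has rank $h$, then $\mathsf N(A)=C^\bullet(\G,\G_\even;A)$ is a dg module over $S_h=\C[e_1,\ldots,e_h]$. The trivial module $\C_h$ generates the unipotent objects and $\mathsf N(\C_h)=S_h$, so $\mathsf N$ is fully faithful on them. Let $A'$ be the restriction of $A$ to $\qq(h-1)$.

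\begin{lem}\label{lem:unip}
Products of unipotent objects are unipotent, and
\begin{gather*}
\mathsf N(A_1\circ A_2)\cong\mathsf N(A_1)\otimes\mathsf N(A_2),\qquad
\mathsf N(A')\cong\mathsf N(A)\otimes^L_{S_h}S_h/(e_h),\\
E_0A=A'v_1^-,\qquad F_0A=t^{1-h}A'v_1^+\quad\text{in }K.
\end{gather*}
Moreover, $v_0^h=\prod_{j=1}^h(1+t+\cdots+t^{j-1})\cdot[\C_h]$.
\end{lem}

\begin{proof}
The associated graded structure sheaf of $G/P$ is the sheaf of differential forms on a Grassmannian, whose cohomology is trivial over $\G_\even$. This gives the first claim. The first isomorphism is Frobenius reciprocity together with \eqref{eq:PL}. The second is a natural map which is an isomorphism for $A=\C_h$. The formula for $v_0^h$ holds because $S_1^{\otimes h}$ is free over $S_h$.

The sheaves $\Omega^j(1)$, $j>0$, on projective space are acyclic. Hence $V^*=\C_{h-1}\circ v_1^-$ and $V=v_1^+\circ\C_{h-1}$, and the latter equals $t^{1-h}\C_{h-1}\circ v_1^+$ by \eqref{eq:swap}. Apply the tensor identity to $A\otimes V^*$ and $A\otimes V$. By \eqref{eq:PL}, the restriction of $A$ to $P$ is inflated from $\mathfrak l$. Since $\qq(1)$ acts on $A\otimes v_1^\pm$ through a semisimple Clifford algebra, the class of this $\mathfrak l$-complex is determined by its restriction to $\qq(h-1)$. So it is the class of $A'\boxtimes v_1^\pm$.
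\end{proof}

\subsection{Words}\label{sec:words}
For a site $b$ put $x_b=\LL_{(b^+,b^-)}$ and $y_b=\kappa_1x_b$. Put $x_{-1/2}=0$ in case (C) and $x_0=2[\Kos(e_1)]$ in case (B), again with $y_b=\kappa_1x_b$. We use the same symbols for the underlying objects.

A \emph{word} is a product of \emph{letters} $v_a^\pm,v_0,x_b,y_b$. The letters $x_b,y_b$ lie \emph{on the edge} $b$, and we give each of them the two entries $(b+\frac12)^+$ and $(b+\frac12)^-$. Consider all pairs formed by an entry of a letter of $w$ and an entry of a later letter. Let $\delta(w)$ be the number of increasing pairs plus half the number of equal pairs. Put
\[
\nw{w}=t^{-\delta(w)}w\in K.
\]

Let $w$ be a word without letters $y$, and let $\mu$ be a dominant weight of the same rank. Put $\wt_\mu(w)=0$ unless $w$ and $\mu$ have the same core and, at every site $a$, the signs of the letters $v_a^\pm$ alternate. Assume that both conditions hold, and let $k_a$ be the number of letters at $a$. Give a strand $a$ the \emph{label} $\ep_a=0$ if $k_a=0$. Otherwise let $\ep_a=\pm1$ be the sign of its first letter.

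Place a token $x$ on the edge $b$ for each letter $x_b$. Place $\lfloor(k_a-1)/2\rfloor$ tokens $y$ on the edge $a$ whenever $k_a>0$. If $w$ has $z$ letters $v_0$ and $d$ letters $x$, define
\[
\wt_\mu(w)=\sigma(1)^{-z}\sigma(2)^{-d}\prod_{\text{strands }a}t^{\ep_a(k_a-2)/4}\cdot\prod(\text{cup factors})\cdot\prod(\text{wall factors}).
\]

\emph{Cup factors.} Treat the cups of $\mu$ from the inside out. Let $m$ be the number of tokens currently between the ends of the cup, and let $\ep=\pm1$.
\[
\begin{array}{l|l|l}
\text{labels of the two ends}&\text{factor}&\text{change to these tokens}\\\hline
(0,0),\ \text{none of the tokens is }y&\sigma(2m)&\text{remove one }x\\
(0,0),\ \text{one of the tokens is }y&\gamma(2m-1)&\text{remove one }y\\
(\ep,0)&t^{-\ep m}&\text{none}\\
(0,\ep)&t^{\ep m}&\text{none}\\
(\ep,-\ep)&t^{-\ep(m+1/2)}&\text{add one }y\\
(\ep,\ep)&0&
\end{array}
\]

\emph{Wall factors} occur only in case (B). After treating all cups, move from left to right with two counters, initially $h=z$ and $k=0$. Passing a token increases $h$ by $2$, and passing a token $y$ also increases $k$ by $1$. At a wall site do the following.
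\begin{itemize}
\item If its label is $\ep\ne0$, the factor is $t^{\ep h/2}$. Increase $k$ by $1$ if $h$ is odd, and then increase $h$ by $1$.
\item If its label is $0$, call the step \emph{tight} in two situations: $h$ is even and $k=0$; or $h$ is odd, $h\le z$, and no earlier step with label $0$ had this value of $h$. The factor is $\sigma(h)$ for a tight step and $\gamma(h-1)$ otherwise. Decrease $k$ by $1$ if $h$ is even and $k>0$, and then decrease $h$ by $1$.
\end{itemize}
The process stops with value $0$ as soon as a factor vanishes.

For admissible $\nu$, let $X_\nu$ consist of the letters $v_a^\pm$ of its core in decreasing order, then $v_0^{z(\nu)}$, and then one letter $x_{b(C)}$ for each cup $C$. Here $b(C)$ is the left end of the rightmost innermost cup contained in $C$, which may be $C$ itself.

Let $R_\nu(r)$ be the number of right ends of cups at strands numbered at most $r$. For admissible $\la$, let $S(\la)$ be the set of dominant $\nu$ with the same rank, core and number of zeros as $\la$, such that $R_\nu\le R_\la$ and every innermost cup of $\nu$ is an innermost cup of $\la$. This set is finite.

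\begin{lem}\label{lem:tri}
Every $\nu\in S(\la)$ is admissible and satisfies $\wt_\nu(X_\nu)\ne0$. If $\wt_\mu(X_\nu)\ne0$, then $\mu\in S(\nu)\subseteq S(\la)$.
\end{lem}

\begin{proof}
In case (B) number the strands from $1$ and put $z=z(\la)$. Admissibility of $\nu$ is equivalent to $R_\nu(r)\le\max(0,(r-z)/2)$ for all $r$, so it is inherited from $\la$. Each cup of $\nu$ covers its own token, and the wall factors are $\sigma(z),\ldots,\sigma(1)$. Hence $\wt_\nu(X_\nu)\ne0$.

If the strand $r$ is not a right end for $\nu$, then exactly $R_\nu(r)$ tokens lie to its left. Suppose that $\wt_\mu(X_\nu)\ne0$. Then distinct cups of $\mu$ remove distinct tokens lying under them. A minimal $r$ with $R_\mu(r)>R_\nu(r)$ would not be a right end for $\nu$, which is impossible. So $R_\mu\le R_\nu$, and in particular $z(\mu)\ge z$. Each innermost cup of $\mu$ covers a token, so it is an innermost cup of $\nu$.

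Suppose that $z(\mu)>z$, and let $r=z+2j+1$ be the $(z+1)$st wall site. Then $j=R_\mu(r-1)\le R_\nu(r-1)\le R_\nu(r)\le j$. So exactly $j$ tokens lie to the left of $r$, and all are removed by cups. The factor at $r$ is $\sigma(0)=0$, a contradiction.
\end{proof}

Thus the matrix $(\wt_\mu(X_\nu))_{\nu,\mu\in S(\la)}$ is triangular and invertible. We define $a_{\la\nu}$ by $\sum_\nu a_{\la\nu}\wt_\mu(X_\nu)=\delta_{\la\mu}$.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:dec}}\label{sec:proofs}

The plan is to compute $\pi_\mu$ on all words, and then to expand $\LL_\la$ in words. We begin in rank two. By Lemma~\ref{lem:T}, for a site $b$ we have
\begin{equation}\label{eq:Tx}
E_bx_b=v_b^+v_{b+1}^-,\qquad F_bx_b=v_{b+1}^+v_b^-,
\end{equation}
and all other $E_a,F_a$ kill $x_b$ and $y_b$. There are exact sequences of modules
\begin{equation}\label{eq:ses}
0\to x_a\to v_a^+\circ v_a^-\to x_{a-1}\to0,\qquad
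0\to x_{a-1}\to(v_a^-\circ v_a^+)[1]\to x_a\to0.
\end{equation}
In case (A) the middle terms are the Kac module of $\gl(1|1)$ and its contragredient. For $\qq(2)$, the bundle of weight $(a,-a)$ has no higher cohomology, and its space of sections has socle $L(a,-a)$. So the first sequence follows from Theorem~\ref{thm:Br}, and the second follows by Serre duality.

For $a=1$ in case (B) we must also check that the two trivial factors form a non-split extension. If they split, $F_0(v_1^+\circ v_1^-)$ would be a sum of copies of $V$. Then $e_1$ would act by zero on $V$. This is false, as one sees by restricting to $\qq(1)$.

\begin{lem}\label{lem:move}
The class $\nw w$ does not change when a letter $v_a^\pm$ is exchanged with an adjacent letter other than $v_a^+,v_a^-$. Moreover, for $\ep=\pm1$,
\begin{equation}\label{eq:slide}
x_av_a^\ep=t^{-\ep}x_{a-1}v_a^\ep,\qquad y_av_a^\ep=t^{-\ep}y_{a-1}v_a^\ep.
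\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:swap} and \eqref{eq:kos}, it suffices to treat the letters $x$. Multiply the sequences \eqref{eq:ses} on either side by a letter $v_a^\ep$ that kills the middle term. This gives $\nw{x_av_a^\ep}=\nw{x_{a-1}v_a^\ep}$ and $\nw{v_a^\ep x_a}=\nw{v_a^\ep x_{a-1}}$, which includes \eqref{eq:slide}.

In case (B), the exchange rule for $x_0$ follows from \eqref{eq:swap}, \eqref{eq:kos} and $v_0^2=(1+t)[\C_2]$. For $x_{-1/2}=0$ it is trivial. By the first paragraph, this also settles $x_b$ when $a=b$ is the first site.

In the remaining cases we compute $\pi_\mu$ on $\nw{x_bv_a^\ep}$ and $\nw{v_a^\ep x_b}$ by Lemma~\ref{lem:T}. The core can be moved along any edge other than $b$, and this affects only the letter $v$. If $\mu$ has a cup, move the core out of it and apply \eqref{eq:Tx}. The result is $1$ if the cup covers the edge $b$, and $0$ otherwise. If $\mu$ has two zeros, move the core off site $1$ and apply $F_0$. The result is $0$. So both products are shifts of multiples of the same irreducible module, and their normalized classes agree.
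\end{proof}

Call a word \emph{reduced} if each site carries at most one letter of each sign. Its strands are labelled as in Section~\ref{sec:words}. By \eqref{eq:slide} and the definition of $\delta$, we may move a letter of a reduced word from the edge $a$ to the edge $a-1$ in two situations. If $a$ is a core site, then $\nw w=\nw{w'}$. If $a$ has label $\ep\ne0$, then $\nw w=t^{-\ep}\nw{w'}$.

\begin{lem}\label{lem:act}
Let $w$ be reduced.
\begin{enumerate}
\item A functor $T$ as in Lemma~\ref{lem:T}{\rm(1)} sends $\nw w$ to $\nw{w'}$. Here $w'$ is obtained by moving the letters on the edge $a$ across the core site, and then interchanging the two sites.
\item Let $a,a+1$ be strands whose labels are not both $0$, with $m$ letters on the edge $a$. For a suitable $T\in\{E_a,F_a\}$ we have $T\nw w=g\nw{w'}$, where $g$ is the cup factor. The word $w'$ has core letters at $a,a+1$, and it has one new letter $y_a$ if the labels are $(\ep,-\ep)$.
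\end{enumerate}
For the labels $(\ep,-\ep)$ we assume the identity
\begin{equation}\label{eq:triple}
\nw{v_a^\ep v_a^{-\ep}v_a^\ep}=\nw{y_av_a^\ep}.
\end{equation}
\end{lem}

We shall prove \eqref{eq:triple} in Proposition~\ref{prop:rel}, without using that case of the lemma.

\begin{proof}
(1) Once the edge $a$ is empty, $T$ acts only on the letters at $a$ and $a+1$. If the strand has no letters, the Leibniz rule has one term. Otherwise, place the core letter next to the letter of the same sign on the strand. One of the two terms then has a repeated letter and vanishes. The other has the same label and the same $\delta$.

(2) Empty the edge across a labelled end, using the left end if both are labelled. This gives $t^{-\ep m}$ at the left end and $t^{\ep m}$ at the right end. If only one end is labelled, the Leibniz rule has one term, with the same $\delta$. If both labels equal $\ep$, write the four letters as $v_{a+1}^\ep v_a^\ep v_a^{-\ep}v_{a+1}^{-\ep}$. Both terms vanish.

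For the labels $(\ep,-\ep)$, write the letters as $v_a^\ep v_a^{-\ep}v_{a+1}^{-\ep}v_{a+1}^\ep$, and choose $T$ moving the last letter to $a$. Only this term survives, and $\delta$ changes by $-\ep/2$. Now apply \eqref{eq:triple}. In all cases the $m$ letters can be moved back across the new core sites.
\end{proof}

Call a word \emph{pure} if it consists of letters $x$ and of letters $v_a^\pm$ at distinct sites.

\begin{prop}\label{prop:pure}
Let $w$ be pure, and at large sites in case {\rm(B)}. Then $\nw w=\sum_\mu\wt_\mu(w)\LL_\mu$ in $K$.
\end{prop}

\begin{proof}
We first show that $\pi_\mu\nw w=\wt_\mu(w)$, by induction on the number of cups of $\mu$. Suppose that there are none. If $\mu$ has no zeros, then $w$ is a typical product. If $\mu$ has zeros, then $F_0w=0$ and both sides vanish.

Otherwise, by Lemmas~\ref{lem:T}(1) and \ref{lem:act}(1), we may assume that $\mu$ has a cup $(b,b+1)$. Let $w$ have $m$ letters $x_b$. By \eqref{eq:Tx}, $E_b\nw w$ is filtered by $t^{m+1-2j}\nw{w_j}$ for $1\le j\le m$, where $w_j$ has $v_b^+v_{b+1}^-$ in place of the $j$th letter $x_b$. By induction all $\pi_{\mu'}\nw{w_j}$ equal the same product of quantum integers. So all contributions lie in degrees of one parity, and none cancel. This gives the factor $[m]$.

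Let $B(w)$ be the sum, over the letters $x$, of the number of the nearest strand on the left. The step just taken changes $B(w)-|\mu|$ by $m-1$ modulo $2$. Therefore $L(\mu)$ occurs in $\nw w$ only in degrees congruent to $B(w)-|\mu|$. The complex is an iterated extension of the corresponding objects $L(\mu)[-i]$, and Lemma~\ref{lem:ext} shows that all these extensions split.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec} and Corollary \ref{cor}]
By Proposition~\ref{prop:pure} and Lemma~\ref{lem:tri}, a shift of $L(\la^j)$ is a direct summand of $X_{\la^j}$. So a shift of $R\Gamma(G/P,\mathcal L(\bla))$ is a summand of $X_{\la^1}\cdots X_{\la^s}$. This word is pure by hypothesis, and Proposition~\ref{prop:pure} applies again.

The proposition also shows that the letters $x$ commute. If the core of $\la$ is empty, inverting the triangular matrix writes $\LL_\la$ as a polynomial in these letters. Hence such classes commute.
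\end{proof}

To go beyond pure words we need three relations, valid at all sites.

\begin{prop}\label{prop:rel}
Let $a,b,c$ be sites.
\begin{enumerate}
\item We have $x_bx_c=x_cx_b$ and $x_bv_0=v_0x_b$.
\item The identity \eqref{eq:triple} holds.
\item Let $W$ be a word of $m\ge1$ letters on the edge $b$. If $W$ contains $y_b$, delete one $y_b$ and put $g=\gamma(2m-1)$. Otherwise delete one $x_b$ and put $g=[m]$. The resulting word $W'$ satisfies
\[
E_b\nw W=g\nw{W'v_b^+v_{b+1}^-},\qquad F_b\nw W=g\nw{W'v_{b+1}^+v_b^-}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
For $\qq(n)$, the automorphism exchanging $V$ and $V^*$, composed with the longest Weyl group element, induces an anti-automorphism of $K$. It exchanges $v^+$ with $v^-$ and $E$ with $F$, and it fixes $x$, $y$ and $\delta$. We use this symmetry freely. In Steps 1--3 we work at large sites.

\smallskip\noindent{\sc Step 1.} We claim that $e_2$ acts non-trivially on $x_b$, and that all classes of positive degree act by zero on $y_b$.

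In case (A) the module $x_b$ is one-dimensional, so the first claim is clear. For $\qq(2)$ we have $L(b,-b)=U\otimes\C^{1|1}$, where $U$ is the irreducible $\mathfrak{sl}_2$-module of dimension $2b+1$. The adjoint module occurs once in $\End U$. So a traceless $Y\in\G_\odd$ acts by $Y\otimes J$, and an invariant $1$-cochain sends it to $Y\otimes J'$, with $J,J'$ independent of $Y$. If $e_2$ were a coboundary, then $\det(Y)\,\mathrm{id}=(Y|_U)^2\otimes J''$ for a fixed $J''$. A non-zero nilpotent $Y$ forces $J''=0$, which is absurd.

By Lemma~\ref{lem:ext}, $e_1$ kills $x_b$. Hence $y_b$ is, up to shift, a summand of $Z\otimes x_b$, where $Z$ is the tensor product of the $\Kos(e_j)$ over all generators $e_j$. The object $Z$ has trivial composition factors, in non-negative degrees, and $\Ext^\bullet(\C,Z)$ is concentrated in degree $0$. So $Z$ has no endomorphisms of positive degree. The second claim follows.

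\smallskip\noindent{\sc Step 2.} We prove (1) and (2). The letters $x$ commute by Proposition~\ref{prop:pure}. Lemma~\ref{lem:T} shows that $\nw{x_bv_0}$ and $\nw{v_0x_b}$ both equal $\LL_{(b,0,-b)}$. Indeed, only the cup $(b,b+1)$ contributes, and for $\mu=0$ the functor $F_0$ gives the class $\nw{x_bv_1^+}$, which has no factor with zeros.

By \eqref{eq:ses} and Lemma~\ref{lem:move}, the irreducible bundle underlying $v_a^\ep v_a^{-\ep}v_a^\ep$ has one irreducible module $L$ in each of two adjacent degrees. Here $L$ is the module underlying $x_{a-1}v_a^\ep$. The complex is determined by a class in $\Ext^2(L,L)=\C$.

The class $e_2$ is non-zero on $L$. In case (A) this holds because $L$ is one-dimensional. For $\qq(3)$, move the core far to the right and use Lemma~\ref{lem:far} and Step 1. On the other hand, $e_2$ kills any product of letters $v^\pm$. So the complex does not split, and it is a shift of $\Kos(e_2)\otimes L$. Both sides of \eqref{eq:triple} lie in degrees $\pm\frac12$, which proves it.

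\smallskip\noindent{\sc Step 3.} We prove (3), writing $x=x_b$ and $y=y_b$. For $W=x^m$ it follows from Proposition~\ref{prop:pure} and Lemma~\ref{lem:T}(2). Let $L_m$ be the irreducible module with $m$ nested cups around the edge $b$. Then $x^m$ is a sum of shifts of $L_m$, and $M=L_{m-1}\circ L_1$ has one copy of $L_m$ in each of $m$ degrees $i_0,i_0+2,\ldots,i_0+2m-2$. Let $\omega$ be the action of $e_2$ on the second factor of $M$.

We claim that the cone of $\omega$ has total length at most $2$. Equivalently, the value of $\pi_\mu(x^{m-1}y)$ at $t=1$ is at most $2(m-1)!$, where $L(\mu)=L_m$. The object $L_m\circ v_b^+$ is a shift of an irreducible module. So by \eqref{eq:triple} we may count in $x^{m-1}v_b^+v_b^-v_b^+$ instead. Move the letters $x$ to the edge $b-1$ and apply $F_b$. There are two terms. In each, the cup $(b-1,b)$ has labels $(0,\pm1)$. By Lemma~\ref{lem:act}(2) and Proposition~\ref{prop:pure}, each term contributes $(m-1)!$. This proves the claim.

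It follows that $\omega$ maps each cohomology group of $M$ below the top one isomorphically onto the next. Let $\iota$ be the inclusion of the lowest one. Then $\iota,\omega\iota,\ldots,\omega^{m-1}\iota$ decompose $M$ as a direct sum.

On $L_{m-1}$, which is a summand of $x^{m-1}$, the series $e(u)$ acts as a polynomial of degree at most $m-1$ in $u^2$. Hence $\sum_{i=0}^m(-\omega)^ie_{2m-2i}=0$ on $M$. So $\omega$ is a companion matrix, and its cone is a shift of $\Kos(e_{2m})\otimes L_m$. Comparing degrees, we get
\[
[m]\nw{x^{m-1}y}=\kappa_m\nw{x^m}.
\]
The same argument applies with the two factors exchanged, so $xy=yx$. By Step 1, \eqref{eq:kos} and induction on $m$,
\begin{equation}\label{eq:xy}
\nw{x^dy^{m-d}}=\frac{[d]!}{[m]!}\,\kappa_{d+1}\cdots\kappa_m\nw{x^m}.
\end{equation}
Let $d<m$, and apply $E_b$ or $F_b$. This replaces $\nw{x^m}$ by $[m]\nw{x^{m-1}v^+v^-}$. The class $e_{2m}$ kills this word, so $\kappa_m$ multiplies it by $\gamma(2m-1)$. Now (3) follows from \eqref{eq:kos} and from \eqref{eq:xy} for $m-1$.

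\smallskip\noindent{\sc Step 4.} For $\qq(n)$ we pass to all sites by downward induction.

For (1), let $o$ be the first site and put $\Phi(M)=F_{N-1}\cdots F_o(v_o^+\circ M)$, with $N$ large. Let $w$ be a word in $v_0$ and $r$ letters $x$. By Lemma~\ref{lem:act}(1),
\begin{equation}\label{eq:Phi}
\Phi\nw w=t^r\,v_N^+\nw{w^-},
\end{equation}
where $w^-$ has each $x_b$ replaced by $x_{b-1}$. Cancel $v_N^+$ by Lemma~\ref{lem:far}.

For (2), apply $F_a$ to $v_a^+v_{a+1}^+v_{a+1}^-v_a^+$, which is zero because $\beta_a=2$. One of the three terms vanishes, so the other two agree up to a shift. This gives the first equality in
\[
\nw{v_{a+1}^+v_a^+v_a^-v_a^+}=\nw{v_a^+v_{a+1}^+v_{a+1}^-v_{a+1}^+}=\nw{v_a^+y_{a+1}v_{a+1}^+}=\nw{v_{a+1}^+y_av_a^+}.
\]
Move the first letter of the outer two words far to the right by the functors $F$, and cancel it.

For (3), let $W_+$ and $W'_+$ be the copies of $W$ and $W'$ on the edge $b+1$. By Lemma~\ref{lem:act}(1) and $E_bF_{b+1}=F_{b+1}E_b$,
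\begin{align*}
E_b\nw{v_{b+2}^+W}&=E_bF_{b+1}F_b\nw{v_b^+W_+}=F_{b+1}\nw{v_b^+W_+}\\
&=g\nw{v_b^+W'_+v_{b+2}^+v_{b+1}^-}=g\nw{v_{b+2}^+W'v_b^+v_{b+1}^-}.
\end{align*}
Cancel $v_{b+2}^+$ in the same way. The remaining cases follow by symmetry.
\end{proof}

\begin{prop}\label{prop:word}
Let $w$ be a word without letters $y$ and with $z$ letters $v_0$. Then $\pi_\mu\nw w=2^{(z(\mu)-z)/2}\wt_\mu(w)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:rel}(1) we may put the letters $v_0$ first and sort the letters $x$ by increasing edges. The letters $v_a^\pm$ can be placed anywhere, provided that their order at each site is kept. In particular $w=0$ unless the signs alternate.

Apply \eqref{eq:triple} repeatedly to the first three letters at each site, creating each $y_a$ in its sorted position. A later letter at the same site changes $\delta$ by $\ep/2$ if its sign is $-\ep$, and by $-\ep/2$ if its sign is $\ep$. So each application contributes $t^{\ep_a/2}$ at a strand and $1$ at a core site. We obtain a reduced word whose edge letters are the tokens, and the factor $\prod t^{\ep_a(k_a-2)/4}$.

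Next remove the cups of $\mu$ from the inside out, using Lemma~\ref{lem:T}. Make the two ends adjacent by Lemma~\ref{lem:act}(1), and then apply Lemma~\ref{lem:act}(2) or Proposition~\ref{prop:rel}(3). The edge letters stay sorted, so those on one edge are always consecutive. This gives the cup factors, divided by $\sigma(2)$ for each $x$ removed. If $z(\mu)=0$ and no factor vanishes, we are left with a typical product, and the proof is complete.

Suppose that $z(\mu)>0$. We keep a unipotent object $A$ of rank $h$ at the left end of the word, and count it as one letter with $h$ zero entries. Initially $A=\nw{v_0^z}$. Before each wall site, we move the letters on its left to the edge $0$ and absorb them into $A$. We then move the wall site to site $1$ and apply Lemma~\ref{lem:T}(3).
\begin{itemize}
\item If the label is $0$, use $E_0$. By Lemma~\ref{lem:unip} it replaces $A$ by $A'v_1^-$, with no change in $\delta$. It gives $0$ if $h=0$.
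\item If the label is $\ep$, write the word as $Av_1^\ep v_1^{-\ep}\cdots$. Use $F_0$ for $\ep=1$ and $E_0$ for $\ep=-1$. By Lemma~\ref{lem:unip} the term from $A$ contains $v_1^\ep v_1^\ep$ and vanishes. The other term replaces $v_1^{-\ep}$ by two copies of the rank one object $\Kos(e_1)$, which we absorb into $A$. Here $\delta$ changes by $\ep h/2$.
\end{itemize}
There are $(z(\mu)-z)/2$ absorbed objects, and each carries a factor $2$. At the end $h=0$, so $A=\mathsf N(A)$ is a complex of vector spaces. It remains to find its cohomology.

By Lemma~\ref{lem:unip}, apart from these factors and a shift, $\mathsf N(A)$ is at each stage a Koszul complex over a polynomial ring. There are variables $s_1,\ldots,s_z$ of degree $1$, and one variable $\omega_j$ of degree $2$ for each absorbed $x_0$. The ring $S_h$ acts through a polynomial $e(u)$ of degree at most $h$, which is initially $\prod(1+s_iu)=\sum b_iu^i$. Absorbing $x_0$ multiplies $e(u)$ by $1+\omega_ju^2$. The other absorptions raise $h$ and leave $e(u)$ unchanged. A step with label $0$ adjoins the coefficient $f$ of $u^h$ as a Koszul relation, and deletes that term from $e(u)$.

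The even part of $e(u)$ always has degree at most $2(\lfloor h/2\rfloor-k)$. So $f=0$ at an even step that is not tight. At an odd step, $f$ is a $\C[\omega]$-linear combination of $b_1,b_3,\ldots$. At a tight odd step it is $b_h$ plus a combination of lower ones, and each odd $h\le z$ has exactly one tight step. Therefore every relation lies in the ideal generated by the tight ones.

The number $\lfloor h/2\rfloor-k$ starts at $\lfloor z/2\rfloor$ and ends at $0$. It rises by one at each $x_0$, falls by one at each tight even step, and is otherwise constant. So the number of tight relations equals the number of variables. At a common zero of the relations no deletion changes $e(u)$, whence $\prod(1+s_iu)\prod(1+\omega_ju^2)=1$ and all variables vanish. Thus the tight relations form a regular sequence.

The cohomology is therefore a complete intersection, tensored with an exterior algebra having one generator of degree $h-1$ for each non-tight step. Its Poincar\'e polynomial is the required product, up to a power of $t$. The total shift of $A$ is $t^{-D/2}$, where
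\[
D=\sum_f(\deg f-1)-\#\{\omega_j\}+\tbinom h2.
\]
Indeed, this holds for each absorbed object, and it is preserved by normalized products and by restriction. For $h=0$ the number $D$ is the top degree of the Koszul homology. So the shifted polynomial is symmetric under $t\mapsto t^{-1}$, which fixes the power of $t$.
\end{proof}

\begin{prop}\label{prop:expand}
If $\la$ is admissible, then $\LL_\la=\sum_{\nu\in S(\la)}a_{\la\nu}\nw{X_\nu}$ in $K$.
\end{prop}

\begin{proof}
Denote the right side by $\Sigma_\la$. By Proposition~\ref{prop:word} and Lemma~\ref{lem:tri},
\begin{equation}\label{eq:delta}
\pi_\mu(\Sigma_\la)=\delta_{\la\mu}\quad\text{for all dominant }\mu.
\end{equation}
In cases (A) and (C), and at large sites in case (B), the claim follows from Proposition~\ref{prop:pure}. It remains to treat case (B) in general.

First let $\la$ have $r$ cups, no zeros and empty core. By downward induction, assume the claim for the weight $\la^+$ obtained by shifting all cups one step to the right. By \eqref{eq:Phi}, $\Phi\LL_{\la^+}=t^rv_N^+\Sigma_\la=t^r\Sigma_{(N,\la)}$. By \eqref{eq:delta} the object $\Phi L(\la^+)$ has total length one. Hence $v_N^+\Sigma_\la=\LL_{(N,\la)}$. The $N$-eigenspace of the first diagonal matrix unit on $L(N,\la)$ is $v_N^+\boxtimes L(\la)$. So Lemma~\ref{lem:far} gives $\Sigma_\la=\LL_\la$.

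Next suppose that the core of $\la$ lies far to the right. Let $\la^\circ$ be the weight with the same cups, no zeros and empty core, and put $z=z(\la)$. The matrices for $\la$ and $\la^\circ$ differ by the scalar $\sigma(z)\cdots\sigma(1)/\sigma(1)^z$. By Lemma~\ref{lem:unip}, $\Sigma_\la$ is therefore a shift of the product of the core letters, $[\C_z]$ and $\LL_{\la^\circ}$. By \eqref{eq:prod}, it is $2^{\lfloor\ell(\la)/2\rfloor}$ times the class of an object. This object has total length one by \eqref{eq:delta}, so $\Sigma_\la=\LL_\la$.

Finally, move the core to its given position by Lemmas~\ref{lem:T}(1) and \ref{lem:act}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Substitute Proposition~\ref{prop:expand} into \eqref{eq:prod}, and apply $\pi_\mu$ by Proposition~\ref{prop:word}. Every word that occurs has $z=\sum z(\la^j)$ letters $v_0$. The powers of $2$ cancel, because $\lfloor\ell/2\rfloor-\lfloor\ell(\mu)/2\rfloor=(z(\mu)-z)/2$.
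\end{proof}

\begin{rem}
Take two blocks $\qq(2)$ and $\bla=((a,-a),(b,-b))$ with $a\ge b\ge2$. If $a\ge b+2$, the only cohomology is $H^2=L(a,b,-b,-a)$. If $a=b+1$, then $H^2$ has the further composition factor $L(b,b-1,1-b,-b)$. If $a=b$, the only cohomology is $H^1\cong H^3\cong L(b,b-1,1-b,-b)$, up to parity.

In general the coefficients $a_{\la\nu}$ have both signs. For example,
\[
\LL_{(4,2,1,-1,-2,-4)}=\nw{x_2x_4^2}/[2]-\nw{x_4^3}/[3]!.
\]
By Cheng's theorem \cite{Ch}, the case $\mu=0$ of Theorem~\ref{thm:main} computes $\dim H^i(\bla)^{\G_\even}$ for $\qq(n)$.
\end{rem}

\begin{rem}\label{rem:last}
Theorem~\ref{thm:dec} fails in case (B), already for $n=3$ and $\bla=((1,-1),(0))$. By Proposition~\ref{prop:word}, $x_0\circ v_0$ has cohomology only in degrees $0$ and $2$. By \eqref{eq:ses}, $H^1(x_1\circ v_0)$ therefore maps onto $H^1(v_1^+\circ v_1^-\circ v_0)$. The latter is two copies of the space of sections of weight $(1,0,-1)$ on the full flag supervariety, which has length two and a simple socle. So $H^1(\bla)$ is not completely reducible. The weight $(1,0,-1)$ is the smallest non-admissible weight.
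\end{rem}

\end{document}
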